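# Robust assignment is directed Steiner tree: short proofs and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main result of Adjiashvili, Bindewald and Michaels [1] is that the Robust Assignment Problem (RAP) has approximability Θ(log n). We prove the lower bound with one gadget, under a weaker assumption. The upper bound is already known to be false unless NP has randomized quasi-polynomial-time algorithms, so we do not prove it as stated. We replace it with an elementary proof that RAP and Directed Steiner Tree have the same approximability, up to a constant factor and a polynomial change in size. This gives an O(n^ε)-approximation in polynomial time and a conditionally tight ratio in quasi-polynomial time. We also give an explicit counterexample to the rounding analysis of [1], and short proofs of its other three theorems.

## 1. Introduction

An instance of **RAP** is a balanced bipartite graph G with n vertices and edge set E, nonnegative edge costs c, and a nonempty set F ⊆ E of vulnerable edges. A set X ⊆ E is *feasible* if X∖{f} contains a perfect matching of G for every f ∈ F. We seek a feasible set of minimum cost, denoted OPT. The instance is *uniform* if F = E. Feasibility can be tested in polynomial time, and the algorithms below assume a feasible instance.

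An instance of **Directed Steiner Tree (DST)** is a loopless digraph (V,A) with nonnegative arc costs, a root r and terminals T ⊆ V∖{r}. A *solution* is an arc set containing an r–t path for every t ∈ T. We seek a cheapest solution.

### Previous results

The following theorems are stated in [1], numbered as in the arXiv version.

- **Theorem 3.** For d < 1, uniform RAP has no polynomial-time (d ln n)-approximation unless NP ⊆ DTIME(n^{log log n}). (The logarithm is natural, as in the theorem of Feige used there.)
- **Theorem 4.** RAP has a randomized polynomial-time O(log n)-approximation.
- **Theorem 5.** For some δ > 1, uniform unit-cost RAP is NP-hard to approximate within δ.
- **Theorem 6.** Unit-cost RAP has a 3-approximation, and a 3/2-approximation in the uniform case.
- **Theorem 7.** Unit-cost RAP is NP-hard even when |F| = 2.

Hommelsheim, Mühlenthaler and Schaudt [2] studied the augmentation version, which is uniform RAP with a perfect matching of cost zero. They related it to directed Steiner problems, obtaining an O(n^{1/2+ε})-approximation and log^{2−ε} n hardness. They observed that this contradicts Theorem 4 under a standard complexity assumption, and they report that the authors of [1] agree that the analysis is incorrect. We know of no better earlier upper bound for general costs.

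### What is new

**Theorem A.** From a DST instance (V,A,r,T) one can build, in polynomial time, a uniform RAP instance with at most 8|V| vertices and edge set E₀ ⊔ A, where |E₀| = 6|V| + 3|T|. Its feasible sets are exactly the sets E₀ ∪ Y with Y a DST solution.

The link with directed Steiner problems is due to [2]. The point of this version is that it describes all feasible sets, whatever the costs. One gadget therefore gives both Theorems 3 and 5, replacing the six transformation steps and three lemmas used in [1].

**Theorem B.** From a RAP instance one can build, in polynomial time, a DST instance with O(n³) vertices and at most 8|F|³ terminals. Any α-approximate solution of it yields, in polynomial time, a (12α+1)-approximate solution of the RAP instance.

Theorem B is our replacement for Theorem 4. Its proof uses no linear programming, randomness or theory of matching-covered graphs. To our knowledge Theorem B, its algorithmic consequences and the counterexample in Section 6 are new.

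Theorems A and B are proved from scratch. To draw consequences from them we use the following published results, none of which concerns matchings.

- **(R1)** For every d < 1, Set Cover is NP-hard to approximate within d ln N, where N is the instance size [3, Corollary 1.5].
- **(R2)** For some η > 0, Vertex Cover in graphs of maximum degree 3 is NP-hard to approximate within 1+η [4].
- **(R3)** For every ε > 0, DST has no polynomial-time log^{2−ε}|V|-approximation unless NP has quasi-polynomial-time Las Vegas algorithms [5].
- **(R4)** For every fixed ε > 0, DST has a polynomial-time O(|T|^ε)-approximation [6].
- **(R5)** DST has a quasi-polynomial-time O(log²|T| / log log|T|)-approximation [7], which can be made deterministic [8]. No quasi-polynomial-time algorithm has an asymptotically smaller ratio, assuming the Projection Games Conjecture and NP ⊄ ⋂_{0<ε<1} ZPTIME(2^{n^ε}) [7].

## 2. Matchings as digraphs

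We use the classical correspondence between bipartite graphs and digraphs, as [2] does.

For a loopless digraph D, let B(D) be the bipartite graph with

- vertices v⁺ and v⁻ and an edge m_v = v⁺v⁻ for each vertex v of D;
- an edge u⁺v⁻ for each arc uv of D.

We identify each arc with its edge, and write M for the perfect matching formed by the edges m_v. Every bipartite graph with a chosen perfect matching has this form.

**Lemma 1.** Let Y be a set of arcs. Then M ∪ Y is feasible if and only if every v with m_v ∈ F lies on a directed cycle in Y.

*Proof.* The matching M survives any failure outside M. The directed cycles in Y correspond to the M-alternating cycles in M ∪ Y. If such a cycle C contains m_v, then M △ C is a perfect matching avoiding m_v. Conversely, if a perfect matching M′ ⊆ M ∪ Y avoids m_v, then M △ M′ contains an alternating cycle through m_v. ∎

## 3. The lower bound

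**Proof of Theorem A.** Build a digraph D as follows.

- Replace each v ∈ V by a triangle v₁ → v₂ → v₃ → v₁.
- Replace each arc uv ∈ A by u₂ → v₁.
- For each t ∈ T, add a vertex t₄ and the arcs t₂ → t₄ → r₁.

Take G = B(D) with every edge vulnerable, and let E₀ consist of the edges that do not come from A. The stated sizes follow by counting.

Every vertex of G other than those of the form u₂⁺ and v₁⁻ has degree two. So every edge of E₀ has an end of degree two. A feasible set needs two edges at every vertex, so it contains E₀ ⊇ M.

By Lemma 1, E₀ ∪ Y is feasible exactly when every vertex of D lies on one of its directed cycles. The triangles take care of all vertices except the t₄. A cycle through t₄ contains no other t′₄, since it enters r₁ only once. It therefore projects to an r–t walk in Y. Conversely, an r–t path in Y lifts to a cycle through t₄. ∎

Giving E₀ cost zero makes the reduction cost-preserving.

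**Proof of Theorem 3, assuming only P ≠ NP.** Write a Set Cover instance of size N as a DST instance. There is an arc r → S of cost 1 for each set S, and an arc S → e of cost 0 for each e ∈ S. The elements are the terminals. Theorem A gives an equivalent uniform RAP instance with n = O(N). For d < d′ < 1 and large N we have d ln n ≤ d′ ln N, so (R1) applies. ∎

**Proof of Theorem 5.** Take a graph of maximum degree 3 with p vertices, q ≥ 1 edges, no isolated vertices, and vertex cover number τ. Then p ≤ 2q and q ≤ 3τ. Use the same construction, with vertices as sets and edges as elements, but give every RAP edge cost 1. Put

a = |E₀| + q = 6 + 6p + 10q ≤ 84τ.

A feasible set X contains E₀ and at least one arc S → e for each element e. Its arcs r → S form a vertex cover, which therefore has size at most |X| − a. Conversely, a vertex cover of size τ gives a feasible set of size a + τ. So OPT = a + τ, and a (1+ε)-approximation yields a vertex cover of size at most (1+85ε)τ. Now apply (R2). ∎

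## 4. The corrected upper bound

We prove Theorem B. The plan is to put a vertex t on a cycle by buying a path from a nearby hub to t and a path from t to a nearby hub. If the two hubs have the same distance scale, we can afford to join them. There are only logarithmically many scales, so the requirement "both directions at some common scale" can be expressed by polynomially many Steiner terminals. Pairing an in-tree and an out-tree at a hub is the junction-tree idea used in [9].

### Setup

Let M be a minimum-cost perfect matching, so c(M) ≤ OPT. Write G = B(D). Put K = {v : m_v ∈ F} and k = |K| ≤ min(|F|, n/2). If K is empty, M is optimal, so assume k ≥ 1.

Call an arc set *good* if it contains a directed cycle through each vertex of K, and let Y\* be a cheapest good set. Adding M to an optimal RAP solution keeps it feasible, so Lemma 1 gives c(Y\*) ≤ OPT.

For u,v ∈ K, possibly equal, let W(u,v) be a cheapest nonempty closed walk through u and v. Let ρ(u,v) be its cost, counted with multiplicity, or ∞ if there is no such walk. These walks are found by shortest-path computations. The function ρ is symmetric and satisfies the triangle inequality.

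Put L = max_{t∈K} ρ(t,t). The union of the walks W(t,t) is good, so

L ≤ c(Y\*) ≤ kL.

If L = 0, this union together with M is optimal. Otherwise define the set of *scales*

Λ = { 2^j L/k : j = 0, 1, …, ⌈log₂(2k²)⌉ }.

The largest scale is at least 2kL, and 2^{|Λ|} ≤ 8k².

### The DST instance

Create a root r.

1. For each (z,λ) ∈ K × Λ, create a *hub*. It consists of an *out-copy* of D and an *in-copy* of D with all arcs reversed. Both keep the original costs, and they share only the vertex z. Add an arc of cost 2λ from r to this shared vertex.
2. Create a terminal (t,σ) for each t ∈ K and each function σ: Λ → {out, in}.
3. For each terminal (t,σ) and each hub (z,λ) with ρ(z,t) ≤ λ, add an arc of cost 0 to (t,σ) from the vertex t in the σ(λ)-copy of that hub.

There are at most 8k³ terminals and O(n³) vertices.

**Claim 1.** The DST instance has a solution of cost at most 12·OPT.

*Proof.* Let H₁,…,H_p be the strong components of Y\* that meet K. They are disjoint, and p ≤ k. Choose z_i ∈ K in H_i, and let λ_i be the smallest scale that is at least 2c(H_i). Then λ_i ≤ 4c(H_i) + L/k.

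Each t ∈ K in H_i satisfies ρ(z_i,t) ≤ 2c(H_i) ≤ λ_i. To see this, use a path in each direction inside H_i, or one cycle if t = z_i.

For each i, buy the root arc of the hub (z_i,λ_i) and both copies of H_i in that hub. This reaches every terminal, at total cost

Σ_i (2λ_i + 2c(H_i)) ≤ 10c(Y\*) + 2L ≤ 12·OPT. ∎

**Claim 2.** From any DST solution S one can compute, in polynomial time, a good set Y with c(Y) ≤ cost(S).

*Proof.* Let Y₀ consist of the arcs of D that have a copy, possibly reversed, in S. Let Z_λ be the set of z for which S contains the root arc of the hub (z,λ).

Form an undirected graph Γ_λ on Z_λ, with loops allowed, by joining z and z′ when ρ(z,z′) ≤ 2λ. Choose a spanning tree in each component. In each one-vertex component, also choose the loop if it is present. This selects at most |Z_λ| edges.

Let Y be Y₀ together with the walks W(z,z′) for all selected edges at all scales. The walks added at scale λ cost at most 2λ|Z_λ|, which is what S pays for its root arcs at that scale. Hence c(Y) ≤ cost(S). By construction:

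> (∗) The ends of any edge or loop of Γ_λ lie in a common strong component of Y that has at least two vertices.

Fix t ∈ K. Say that t is *out-served at λ* if Y₀ contains a z–t path for some z ∈ Z_λ with ρ(z,t) ≤ λ. Define *in-served at λ* in the same way, with a t–z path. Paths of length zero are allowed.

A simple path in S from r to (t,σ) passes through a single copy of D in a single hub. So for every σ there is a scale λ at which t is σ(λ)-served.

It follows that t is served in both directions at some scale. Otherwise we could let σ(λ) be a missing direction at each λ, and the terminal (t,σ) would be unreachable.

At such a scale there are z,z′ ∈ Z_λ with paths from z to t and from t to z′ in Y₀, and

ρ(z,z′) ≤ ρ(z,t) + ρ(t,z′) ≤ 2λ.

By (∗), z and z′ lie in a common strong component of Y with at least two vertices. The two paths put t in that component too, so t lies on a directed cycle. ∎

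If S is α-approximate, then M ∪ Y is feasible by Lemma 1 and costs at most (1+12α)·OPT. This proves Theorem B. ∎

## 5. The approximability of RAP

**Corollary C.**

1. Theorem 4 of [1] holds if and only if DST has a randomized polynomial-time O(log|V|)-approximation. In particular it is false, even for uniform RAP, unless NP has randomized quasi-polynomial-time algorithms.
2. For every fixed ε > 0, RAP has a polynomial-time O(|F|^ε)-approximation. Hence it has an O(n^ε)-approximation for every fixed ε > 0.
3. RAP has a deterministic quasi-polynomial-time O(log²|F| / log log|F|)-approximation. Under the assumptions in (R5), this ratio is asymptotically optimal for quasi-polynomial time.

*Proof.* The equivalence in part 1 follows from Theorems A and B, since both reductions have polynomial size. Markov's inequality and repetition turn an expected ratio O(log|V|) into one that holds with high probability. The reduction behind (R3) then gives bounded-error quasi-polynomial-time algorithms for NP.

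The upper bounds in parts 2 and 3 follow from Theorem B with (R4) and (R5).

For the lower bound in part 3, use the graph of Theorem A with E₀ free, but make only the matching edges of the vertices t₄ vulnerable. Then |F| = |T|. Adding E₀ to a solution costs nothing, and the same proof shows that E₀ ∪ Y is feasible exactly when Y is a DST solution. Now apply (R5). ∎

**Remark.** The arXiv version of [2] states an approximation-preserving reduction to the augmentation problem from general Directed Steiner *Forest*. We do not use that statement. Together with Corollary C and the hardness result of Dodis and Khanna [10], such a reduction would put NP in quasi-polynomial time. The log^{2−ε} n lower bound needs only the single-source case, which is Theorem A. Our proof does rely on the single source: with return arcs t₁ → s₁ and t₂ → s₂, one cycle can use both arcs without connecting either pair.

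## 6. An unconditional counterexample to the rounding analysis

The linear program in [1] minimizes c·y. For each f ∈ F, the vector y must dominate a convex combination x^f of perfect matchings that avoid f.

Algorithm 1 of [1] takes any optimal solution of this program and starts with X = ∅. It repeatedly picks any f for which X∖{f} has no perfect matching, samples a matching from x^f, and adds the sampled edges that join distinct components of X. Lemma 13 of [1] claims that the expected cost is O(log n)·OPT.

**Proposition D.** For some choices that this algorithm permits, its expected cost is at least (n−2)/8 times OPT, for arbitrarily large n.

*Proof.* Let q ≥ 2. Let D consist of the 2-cycles P_i: t ⇄ v_i and Q_i: v_i ⇄ w_i, for i = 1,…,q. Take the uniform instance on B(D), so n = 4q+2. The arcs t → v_i cost 1, and all other edges cost 0. By Lemma 1, OPT = 1.

With j uniform in {1,…,q}, define x^f by the following random matching.

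- If f ∉ M, take M.
- If f = m_t, switch M along P_j.
- If f is m_{v_i} or m_{w_i}, switch M along Q_i, and also along P_j if j ≠ i.

Set y = 1/q on the edges of cost 1 and y = 1 elsewhere. This solution is feasible and has value 1. It is optimal, because every perfect matching that avoids m_t costs 1.

Let the algorithm first pick some f ∉ M, which gives X = M. Let it then pick m_{w_1},…,m_{w_q} in turn. Each choice is allowed, since w_i lies on no cycle before its turn.

The undirected graph underlying D is a tree. So a 2-cycle sampled for the first time joins distinct components and is bought. Each P_j is therefore bought with probability at least 1 − (1−1/q)^{q−1} ≥ 1/2, and the expected cost is at least q/2. ∎

The error in [1] is one of conditioning. The proof correctly bounds the expected cost of the edge *sampled* at a vertex. It then applies that bound conditional on the edge being *bought and charged* to the vertex, an event that depends on which edge was sampled.

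## 7. The remaining two theorems

**Proof of Theorem 6.** Take any perfect matching M and write G = B(D). In each strong component of D, keep a spanning in-arborescence and a spanning out-arborescence with a common root. This is the standard device of [11].

The resulting arc set Y has the same strong components as D. Since E is feasible, Lemma 1 shows that M ∪ Y is feasible. It has at most n/2 + 2(n/2) = 3n/2 edges. Every feasible set has at least n/2 edges. In the uniform case it has minimum degree at least two, and hence at least n edges. ∎

**Proof of Theorem 7.** Suppose F consists of the two edges at a vertex x of degree two. As in [1], call a cycle C *nice* if G − V(C) has a perfect matching. With unit costs,

OPT = n/2 + min{ |C|/2 : C is a nice cycle through x },  (1)

where both sides may be infinite. Indeed, a nice cycle through x together with a perfect matching of the remaining vertices is feasible and has this size. Conversely, a feasible X contains perfect matchings M₁ and M₂ that differ at x. The cycle C of M₁ △ M₂ through x is nice, and |X| ≥ |M₁ ∪ C| = n/2 + |C|/2.

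We reduce directly from SAT. Take a formula with variables 1,…,m, each of which occurs. Build a *ring* as follows.

- Start with vertices p₀,q₀,…,p_m,q_m, the edge p₀q₀, and the edges q_i p_{i+1}, with indices modulo m+1.
- For each of the two literals of variable i, add a *branch* from p_i to q_i. This is a path whose interior consists of a consecutive pair a_o, b_o for each occurrence o of that literal.

Let ℓ be the number of ring vertices, which is even. For each clause γ, add vertices u_γ and w_γ. For each occurrence o in γ, join u_γ to a_o and w_γ to b_o by *links*, which are paths with ℓ new interior vertices each.

The graph is bipartite and balanced, with the p_i, b_o, u_γ on one side and the q_i, a_o, w_γ on the other. Put x = p₀.

A cycle of length at most ℓ cannot use a link. So the cycles through x of length at most ℓ are exactly those that go around the ring, using one branch per variable. Such a cycle C encodes the truth assignment in which the traversed literals are false.

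A link has an even number of interior vertices. In a perfect matching of G − V(C), its edges therefore cover both of its ends or neither.

If C is nice, each u_γ is matched through a link to some a_o outside C, so each clause has a true literal. Conversely, suppose the assignment satisfies the formula. Choose a true occurrence o in each clause γ, and match u_γ to a_o and w_γ to b_o through their links. Match every other pair a_o, b_o outside C by its edge, and match the interior of each unused link within itself. This shows that C is nice.

By (1), the formula is satisfiable exactly when OPT ≤ (n+ℓ)/2. ∎
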